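\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{The Main Theorem}
\newtheorem*{decomp}{The Decomposition Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notes}{Note}

\newcommand{\rk}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\bR}{\mathbf R}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N_{\mathbf q}}
\newcommand{\car}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\ltwo}{L^2_{\mathbf q}}
\newcommand{\ol}{\overline}
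\newcommand{\geps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\gl}{\lambda}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{Complementary cones and\\ weighted $L^2$-cohomology of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis, Dymara, Januszkiewicz and Okun computed the weighted
$L^2$-cohomology of a complex on which a Coxeter group $W$ acts by
reflections, when the multiparameter $\bq$ or its inverse lies in the
closure of the region of convergence of the growth series. We give a short
proof of their theorem. The new ingredient is an explicit formula which
writes any function on $W$ as a sum of functions invariant under special
subgroups. It comes from computing the degree of a piecewise linear map in
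two ways, and it replaces the $\mathrm{CAT}(0)$ geometry and the vanishing
theorems used in the original argument.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. For
$T\subseteq S$, let $W_T$ be the subgroup generated by $T$. Call $T$
\emph{spherical} if $W_T$ is finite, and write $\cs$ for the set of
spherical subsets. The symbol $\subset$ always means proper inclusion.

A \emph{multiparameter} is a tuple $\bq=(q_s)_{s\in S}$ of positive real
numbers with $q_s=q_{s'}$ for conjugate $s$ and $s'$. Put
$q_w:=q_{s_1}\cdots q_{s_k}$, where $s_1\cdots s_k$ is any reduced
expression for $w$, and
\[
W_T(\bq):=\sum_{w\in W_T}q_w\in[1,\infty].
\]
The \emph{region of convergence} $\car$ is the set of $\bq$ with
$W(\bq)<\infty$, and $\car^{-1}$ is its image under
$\bq\mapsto\bq^{-1}:=(q_s^{-1})$. Their closures in the space of
multiparameters are $\ol\car$ and $\ol{\car^{-1}}$.

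Let $\ltwo$ be the Hilbert space of functions $f\colon W\to\bR$ with
$\|f\|_\bq^2:=\sum q_wf(w)^2<\infty$. It is a Hilbert module over the
Hecke--von Neumann algebra $\cn$ (see Section~\ref{s:hecke}). Say that a
function $f$ on $W$ is \emph{$T$-invariant} if $f(ws)=f(w)$ for all $w\in W$
and $s\in T$. Two families of submodules of $\ltwo$ are defined by
\[
A_T:=\{f\in\ltwo\mid f\text{ is $T$-invariant}\},\qquad
D_T:=A_{S-T}\cap\Big(\sum_{U\subset T}A_{S-U}\Big)^\perp .
\]

Next, let $Z$ be a finite CW complex with subcomplexes $(Z_s)_{s\in S}$ such
that $\bigcap_{s\in T}Z_s=\emptyset$ for $T\notin\cs$. Put
$Z^T:=\bigcup_{s\in T}Z_s$. Take a copy $wZ$ of $Z$ for each $w\in W$, and
glue $wZ$ to $wsZ$ along $Z_s$. The result is a complex $\cu$ on which $W$
acts properly by reflections. Davis \cite{d87,d98} expressed its homology in
terms of the pairs $(Z,Z^T)$, $T\in\cs$, and its compactly supported
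cohomology in terms of the pairs $(Z,Z^{S-T})$. Dymara \cite{dym} introduced
weighted $L^2$-cohomology. For the reduced groups $\ltwo\ch^*(\cu)$, whose
definition is recalled in Section~\ref{s:decouple}, Davis, Dymara,
Januszkiewicz and Okun \cite{ddjo} proved the following analog of those two
formulas.

\begin{theoremA}[Theorem~\ref{t:main} in Section~\ref{s:decouple}]
There are isometric isomorphisms of Hilbert $\cn$-modules as follows.
\begin{enumerate}[\upshape (a)]
\item For $\bq\in\ol\car$,\quad
$\displaystyle \ltwo\ch^*(\cu)\cong\bigoplus_{T\in\cs}H^*(Z,Z^T)\otimes D_T$.
\item For $\bq\in\ol{\car^{-1}}$,\quad
$\displaystyle \ltwo\ch^*(\cu)\cong\bigoplus_{T\in\cs}H^*(Z,Z^{S-T})\otimes D_{S-T}$.
\end{enumerate}
\end{theoremA}

Our purpose is to give a simpler proof, for all multiparameters in these
closed regions. As in \cite{ddjo}, nearly all the work goes into a statement
about $\ltwo$ alone.

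\begin{decomp}[Theorem~\ref{t:decomp} in Section~\ref{s:decomp}]
For $\bq\in\ol\car\cup\ol{\car^{-1}}$, the sum of the $D_T$, $T\subseteq S$,
is direct and dense in $\ltwo$. If $T\notin\cs$, then $D_T=0$ for
$\bq\in\ol\car$, and $D_{S-T}=0$ for $\bq\in\ol{\car^{-1}}$.
\end{decomp}

The prototype is Solomon's decomposition of the group algebra of a finite
Coxeter group \cite{s}. Dymara and Januszkiewicz \cite{dj} proved a version
for buildings of large thickness, and there are versions for finitely
supported functions in \cite{ddjo06,ddjmo}. The only earlier proof we know
for the full range of $\bq$ is that of \cite{ddjo} (see also
\cite[Chapter 20]{davisbook}). It starts from Dymara's vanishing theorem for
the Davis complex \cite[Theorem 10.3]{dym}, which depends on a chain
contraction built from Moussong's $\mathrm{CAT}(0)$ metric. The vanishing is
transferred to the cellulation by Coxeter cells, extended inductively to
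pairs called ruins, and carried to the boundary of $\car$ by a continuity
theorem for Betti numbers. Euler characteristics and identities between
growth series then give the decomposition.

The proof below uses none of these results. In Section~\ref{s:cones} we
write down operators $E_T$, $T\subseteq S$, on the space of all functions on
$W$, with matrix entries $0$ and $\pm1$. Their sum is the identity. Each
$E_T$ takes values in the $(S-T)$-invariant functions and kills the
$s$-invariant functions for $s\in T$. For $\bq\in\ol\car$, the
Cauchy--Schwarz inequality shows that $E_T$ maps $\ltwo$ into
$L^2_{\gl\bq}$ for every $\gl<1$. In Section~\ref{s:decomp}, one dimension
count removes the factor $\gl$. It applies to $\car$ and to its boundary
alike. Cohomology appears only in the last section.

Several ideas are retained from earlier work. The deduction of the Main
Theorem from the Decomposition Theorem, the use of the map $j$ to exchange
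$\bq$ with $\bq^{-1}$, and the variational description of dimension all come
from \cite{ddjo}. Estimating an operator which contracts towards the base
chamber by means of the growth series is the strategy of \cite{dym}. The
degree we compute is familiar in the theory of linear complementarity (see
the note ending Section~\ref{s:cones}).

\section{Coxeter systems}\label{s:coxeter}

Put $n:=\Card(S)$. Let $l$ be word length and $\geps_w:=(-1)^{l(w)}$.

\rk{Chambers and walls}
Let $(\omega_s)_{s\in S}$ be the standard basis of $\bR^S$, and let $C$ be
the open positive orthant. In the contragredient of the geometric
representation of $W$, each $s\in S$ acts on $\bR^S$ as a linear reflection
fixing $\omega_{s'}$ for all $s'\ne s$. In particular, $\det w=\geps_w$. The
\emph{chambers} are the cones $wC$, and the \emph{walls} are the
$W$-translates of the coordinate hyperplanes. We need two classical facts
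(\cite[Ch.~V, \S4]{bourbaki}, \cite[5.4, 5.6, 5.13]{humphreys}).
\begin{enumerate}[(T1)]
\item Distinct points of $\ol C$ lie in distinct $W$-orbits.
\item No wall meets a chamber, and exactly $l(u^{-1}v)$ walls separate $uC$
from $vC$.
\end{enumerate}

\rk{The weak order}
Let $N(w)$ be the set of walls separating $C$ from $wC$. Write $u\le v$ if
$N(u)\subseteq N(v)$.

\begin{lemma}\label{l:weak}\hfil
\begin{enumerate}[\upshape (i)]
\item For each $v\in W$, at most $(l(v)+1)^n$ elements $u$ satisfy $u\le v$.
\item For each $u\in W$, $\sum_{v\ge u}q_v\le q_uW(\bq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u,u'\le v$ are distinct, then some wall separates $uC$ from $u'C$,
and it belongs to $N(u)\cup N(u')\subseteq N(v)$. So the chambers $uC$,
$u\le v$, lie in distinct regions of an arrangement of $m=l(v)$ hyperplanes
in $\bR^n$. There are at most $\sum_{k\le n}\binom mk\le(m+1)^n$ regions.

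(ii) If $u\le v$, then $l(u^{-1}v)=l(v)-l(u)$ by (T2). Hence
$q_v=q_uq_{u^{-1}v}$.
\end{proof}

\section{Hecke--von Neumann algebras}\label{s:hecke}

Let $e_w$ be the characteristic function of $w\in W$. The \emph{Hecke
algebra} is the span of the $e_w$, with unit $e_1$ and with the associative
product determined by
\[
e_we_s=
\begin{cases}
e_{ws}&\text{if }l(ws)>l(w),\\
q_se_{ws}+(q_s-1)e_w&\text{if }l(ws)<l(w).
\end{cases}
\]
With the inner product of $\ltwo$ and the involution $e_w^*:=e_{w^{-1}}$, it
is a Hilbert algebra \cite[Proposition 2.1]{dym}. So it acts on $\ltwo$ from
both sides by bounded operators, and the commutant $\cn$ of the left action
is a von Neumann algebra with a faithful finite trace.

\rk{Dimension}
A \emph{Hilbert $\cn$-module} is a closed subspace $V\subseteq(\ltwo)^m$
stable under the left action. \emph{Maps} of such modules are bounded and
equivariant. A \emph{weak isomorphism} is an injective map with dense image.
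Let $P$ be the orthogonal projection onto $V$, and let $\be_i\in(\ltwo)^m$
have $e_1$ in position $i$ and $0$ elsewhere. The \emph{dimension} of $V$ is
$\dim_\bq V:=\sum_i\langle P\be_i,\be_i\rangle_\bq$. As for any von Neumann
algebra with such a trace, it has the following properties (see
\cite[Sections 1.1 and 9.1]{luck} or \cite[Chapter 19]{davisbook}).
\begin{enumerate}[(D1)]
\item Dimension is additive on orthogonal sums, and is positive on nonzero
modules. So a proper submodule has strictly smaller dimension.
\item For any map $\gf\colon V\to V'$, we have
$\dim_\bq V=\dim_\bq\Ker\gf+\dim_\bq\ol{\Ima\gf}$.
\item Weakly isomorphic modules are isometrically isomorphic.
\end{enumerate}

The next lemma compares modules over two different algebras.

\begin{lemma}[{Compare \cite[Lemma 7.8]{ddjo}}]\label{l:monotone}
Let $\bp=\gl\bq$, with $0<\gl<1$. Suppose that a Hilbert $\cn$-module
$V\subseteq(\ltwo)^m$ is contained, as a set of functions, in a Hilbert
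$\mathcal N_\bp$-module $V'\subseteq(L^2_\bp)^m$. Then
$\dim_\bq V\le\dim_\bp V'$.
\end{lemma}

\begin{proof}
For $f=(f_1,\dots,f_m)$ we have $\langle f,\be_i\rangle_\bq=f_i(1)$. Hence
\[
\dim_\bq V=\sum_i\|P\be_i\|_\bq^2
=\sum_i\sup\{f_i(1)^2\mid f\in V,\ \|f\|_\bq\le1\},
\]
and likewise for $V'$. Since $\|f\|_\bp\le\|f\|_\bq$, the unit ball of $V$
lies in that of $V'$.
\end{proof}

\rk{Invariant functions}
Write $A_s$ for $A_{\{s\}}$, and write $A_T^\bq$ or $D_T^\bq$ when the
multiparameter needs to be shown. By the multiplication rule,
$A_s=\{f\in\ltwo\mid fe_s=q_sf\}$. So $A_T=\bigcap_{s\in T}A_s$ is a Hilbert
$\cn$-module, and hence so is $D_T$. Put
$a_T:=W_T(\bq)^{-1}\sum_{w\in W_T}e_w$, with the convention $1/\infty=0$.
Then $a_T\in A_T$, and $\langle f,a_T\rangle_\bq=f(1)$ for every $f\in A_T$.
Thus $a_T$ is the projection of $e_1$ to $A_T$, and
\begin{equation}\label{e:dimA}
\dim_\bq A_T=1/W_T(\bq).
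\end{equation}
By equivariance, the projection onto $A_T$ is right multiplication by $a_T$.
So our $A_T$ and $D_T$ are those of \cite{ddjo}.

Define an isometry $j$ of $\ltwo$ onto $L^2_{\bq^{-1}}$ by
$(jf)(w):=\geps_wq_wf(w)$. A function $f\in\ltwo$ is orthogonal to $A_s$ if
and only if $q_wf(w)+q_{ws}f(ws)=0$ for all $w$. Therefore
\begin{equation}\label{e:j}
j\big((A_s^\bq)^\perp\big)=A_s^{\bq^{-1}}.
\end{equation}

\section{Complementary cones}\label{s:cones}

Fix a point $x\in C$ which lies in no subspace spanned by fewer than $n$ of
the vectors $w\omega_s$, $w\in W$, $s\in S$. This is possible because there
are only countably many such subspaces.

For $T\subseteq S$, let $O_T\subseteq\bR^S$ be the open orthant in which the
coordinates indexed by $T$ are negative and the others are positive. For
$u,v\in W$, let $M_T(u,v)$ be the $S\times S$ matrix whose column $s$ is
$u\omega_s$ for $s\notin T$ and $v\omega_s$ for $s\in T$. Put
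\[
\kappa_T(u,v):=
\begin{cases}
\sgn\det M_T(u,v)&\text{if }x\in M_T(u,v)\,O_T,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l:kappa}\hfil
\begin{enumerate}[\upshape (i)]
\item $\kappa_T(u,v)$ depends only on the cosets $uW_T$ and $vW_{S-T}$.
\item If $\kappa_T(u,v)\ne0$, then $u\le v$.
\item $\sum_{T\subseteq S}\kappa_T(u,v)$ equals $\geps_u$ if $u=v$, and
equals $0$ if $u\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $M_T(u,v)$ depends only on these cosets, since $W_T$ fixes
$\omega_s$ for $s\notin T$ and $W_{S-T}$ fixes $\omega_s$ for $s\in T$.

For the other two parts, write $y\in\bR^S$ as $y^+-y^-$, where
$y^+,y^-\in\ol C$ are its coordinatewise positive and negative parts.
Consider the continuous map
\[
\gf\colon\bR^S\to\bR^S,\qquad \gf(y):=uy^+-vy^- .
\]
On the closed orthant $\ol{O_T}$ it agrees with $M_T(u,v)$.

(ii) By hypothesis, $uy^+=x+vy^-$ for some $y$. Take a wall in $N(u)$, and
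let $\alpha$ be a linear form defining it which is positive on $C$. Then
$\alpha(uy^+)\le0$ and $\alpha(x)>0$, so $\alpha(vy^-)<0$. Since
$vy^-\in v\ol C$, the wall belongs to $N(v)$.

(iii) If $\gf(y)=0$, then $y^+=y^-$ by (T1), so $y=0$. Being positively
homogeneous, $\gf$ is therefore proper, and so it has a degree. Suppose
$\gf(y)=x$, with $y\in\ol{O_T}$. By the choice of $x$, no coordinate of $y$
vanishes and $M_T(u,v)$ is invertible. Thus $x$ is a regular value, with at
most one preimage in each open orthant and no other preimages. Counting them
with signs gives
\[
\deg\gf=\sum_{T\subseteq S}\kappa_T(u,v).
\]
If $u=v$, then $\gf$ is the linear map $u$, which has degree $\geps_u$. If
$u\ne v$, then by (T2) some linear form $\alpha$ is positive on $uC$ and
negative on $vC$. Then $\alpha\circ\gf\ge0$, so $\gf$ is not surjective and
its degree is $0$.
\end{proof}

\rk{The operators $E_T$}
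For an arbitrary function $f\colon W\to\bR$, define
\begin{equation}\label{e:E}
(E_Tf)(v):=\sum_{u\in W}\geps_u\,\kappa_T(u,v)\,f(u).
\end{equation}
Only the finitely many $u\le v$ contribute to the sum.

\begin{proposition}\label{p:E}\hfil
\begin{enumerate}[\upshape (i)]
\item $f=\sum_{T\subseteq S}E_Tf$, and $E_Tf$ is $(S-T)$-invariant.
\item If $f$ is $s$-invariant for some $s\in T$, then $E_Tf=0$.
\item If $T\notin\cs$, then $E_T=0$.
\item If $\bq\in\ol\car$ and $0<\gl<1$, then $E_T$ maps $\ltwo$ into
$L^2_{\gl\bq}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{l:kappa}(iii) and (i). In (ii), the terms
of \eqref{e:E} indexed by $u$ and $us$ cancel. In (iii), the function
$u\mapsto\kappa_T(u,v)$ has finite support and is constant on the infinite
cosets $uW_T$, so it is zero.

For (iv), choose $\mu\in(\gl,1)$ and a constant $\beta$ with
$(m+1)^n\gl^m\le\beta\mu^m$ for all $m\ge0$. Any point of $\car$ close
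enough to $\bq$ exceeds $\mu\bq$ in every coordinate, so $W(\mu\bq)<\infty$.
By the Cauchy--Schwarz inequality and the two parts of Lemma~\ref{l:weak},
\begin{align*}
\|E_Tf\|_{\gl\bq}^2
&\le\sum_v\gl^{l(v)}q_v\,(l(v)+1)^n\sum_{u\le v}f(u)^2\\
&\le\beta\sum_uf(u)^2\sum_{v\ge u}\mu^{l(v)}q_v
\ \le\ \beta\,W(\mu\bq)\,\|f\|_\bq^2.\qedhere
\end{align*}
\end{proof}

\begin{example}[The infinite dihedral group]
Let $S=\{s,t\}$, with $st$ of infinite order. Then $E_\emptyset f$ is the
constant $f(1)$, and $E_S=0$. The number $(E_{\{s\}}f)(v)$ is the sum of the
increments of $f$ across the $s$-edges of the path from $1$ to $v$ in the
Cayley graph, and similarly for $t$. So in this case $f=\sum E_Tf$ is a
telescoping sum.
\end{example}

\begin{notes}
In the theory of linear complementarity, cones such as $M_T(u,v)\ol{O_T}$
are called \emph{complementary cones}. That their signed count over a generic
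point is a degree is a standard tool there; see \cite{hs} and
\cite[Chapter 6]{cps}. The equation $uy^+=x+vy^-$ says that a face of one
chamber meets a generic translate of a face of another. The same kind of
condition occurs in the displacement rule of Fulton and Sturmfels \cite{fs}.
\end{notes}

\section{The Decomposition Theorem}\label{s:decomp}

Put
\[
B_T:=\ol{\sum_{U\subset T}A_{S-U}}=\ol{\sum_{s\in T}(A_{S-T}\cap A_s)}.
\]
Then $A_{S-T}$ is the orthogonal sum of $B_T$ and $D_T$. By induction on
$\Card(T)$, it follows that, for every $\bq$,
\begin{equation}\label{e:span}
A_{S-T}=\ol{\sum_{U\subseteq T}D_U}.
\end{equation}
In particular, the $D_U$ span a dense subspace of $A_\emptyset=\ltwo$. The
issue is whether they are independent.

\begin{lemma}\label{l:key}
Let $\bq\in\ol\car$ and $T\subseteq S$. If $V$ is a Hilbert $\cn$-module with
$B_T\subseteq V\subseteq A_{S-T}$ and $E_TV=0$, then $V=B_T$.
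\end{lemma}

\begin{proof}
For any multiparameter $\bp$, consider the summation map
\[
\sigma_\bp\colon\bigoplus_{U\subset T}A_{S-U}^\bp\longrightarrow L^2_\bp .
\]
Take $\bp=\gl\bq$ with $0<\gl<1$, and let $f\in V$. Since $f$ is
$(S-T)$-invariant, $E_Uf=0$ unless $U\subseteq T$, by
Proposition~\ref{p:E}(ii). Also $E_Tf=0$. So, by parts (i) and (iv) of that
proposition,
\[
f=\sum_{U\subset T}E_Uf,\qquad E_Uf\in A^\bp_{S-U}.
\]
Thus $V\subseteq\Ima\sigma_\bp$. Clearly
$\Ker\sigma_\bq\subseteq\Ker\sigma_\bp$. Apply Lemma~\ref{l:monotone} to
both inclusions, and then use (D2) and \eqref{e:dimA}:
\[
\dim_\bq V+\dim_\bq\Ker\sigma_\bq
\le\dim_\bp\ol{\Ima\sigma_\bp}+\dim_\bp\Ker\sigma_\bp
=\sum_{U\subset T}\frac1{W_{S-U}(\gl\bq)}.
\]
Let $\gl$ increase to $1$. By monotone convergence, $W_{S-U}(\gl\bq)$ tends
to $W_{S-U}(\bq)$, whether or not this is finite. So the right hand side
tends to
\[
\sum_{U\subset T}\frac1{W_{S-U}(\bq)}=\dim_\bq B_T+\dim_\bq\Ker\sigma_\bq .
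\]
Hence $\dim_\bq V\le\dim_\bq B_T$, and $V=B_T$ by (D1).
\end{proof}

\begin{theorem}[{The Decomposition Theorem, \cite[Theorem 9.11]{ddjo}}]
\label{t:decomp}
Let $\bq\in\ol\car\cup\ol{\car^{-1}}$. For every $T\subseteq S$, summation is
a weak isomorphism
\[
\bigoplus_{U\subseteq T}D_U\longrightarrow A_{S-T}.
\]
If $T\notin\cs$, then $D_T=0$ for $\bq\in\ol\car$, and $D_{S-T}=0$ for
$\bq\in\ol{\car^{-1}}$.
\end{theorem}

\begin{proof}
By \eqref{e:span}, the first assertion amounts to independence of the $D_U$.
This follows from the distributive law
\begin{equation}\label{e:dist}
A_{S-T}\cap\ol{\sum_{s\in T}A_s}=\ol{\sum_{s\in T}(A_{S-T}\cap A_s)}
\qquad\text{for all }T\subseteq S.
\end{equation}
Indeed, suppose $\sum f_U=0$, with the $f_U\in D_U$ not all zero, and take
$T$ maximal with $f_T\ne0$. Any other $U$ with $f_U\ne0$ omits some $s\in T$,
and then $f_U\in A_s$. So $f_T$ lies in the left hand side of \eqref{e:dist}.
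But $f_T$ is orthogonal to the right hand side, which is $B_T$. This is a
contradiction. It remains to prove \eqref{e:dist} and the vanishing assertion
in each of the two regions.

\rk{The region $\ol\car$}
Let $\bq\in\ol\car$. The left hand side of \eqref{e:dist} is a module lying
between $B_T$ and $A_{S-T}$. It is killed by $E_T$, by
Proposition~\ref{p:E}(ii) and the continuity of each functional
$f\mapsto(E_Tf)(v)$. So Lemma~\ref{l:key} gives \eqref{e:dist}. If
$T\notin\cs$, then $E_T=0$. The same lemma then gives $A_{S-T}=B_T$, that is,
$D_T=0$.

\rk{The region $\ol{\car^{-1}}$}
We keep $\bq\in\ol\car$ and prove the assertions for $\bq^{-1}$. The closed
subspaces of a Hilbert space form a lattice under intersection and closed
sum. For a family $\ca$ of subsets of $S$, put
$D(\ca):=\ol{\sum_{U\in\ca}D_U^\bq}$. By the independence just proved,
$\dim_\bq D(\ca)=\sum_{U\in\ca}\dim_\bq D_U^\bq$. The summation map
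$D(\ca)\oplus D(\cb)\to D(\ca\cup\cb)$ has dense image, and its kernel is
isomorphic to $D(\ca)\cap D(\cb)$. By (D2), this intersection has the same
dimension as its submodule $D(\ca\cap\cb)$, so the two are equal. Hence the
$D(\ca)$ form a distributive sublattice. By \eqref{e:span}, it contains every
$A_s^\bq$.

The correspondence $V\mapsto j(V^\perp)$ interchanges intersections and
closed sums, and by \eqref{e:j} it takes $A_s^\bq$ to $A_s^{\bq^{-1}}$. So
the $A_s^{\bq^{-1}}$ also lie in a distributive sublattice, which proves
\eqref{e:dist} for $\bq^{-1}$.

Finally, let $T\notin\cs$. Each $U\in\cs$ omits some $s\in T$, and then
$D_U^\bq\subseteq A_s^\bq$. The remaining $D_U^\bq$ vanish, so
$\sum_{s\in T}A_s^\bq$ is dense in $\ltwo$. Applying $V\mapsto j(V^\perp)$
gives $A_T^{\bq^{-1}}=0$. Hence its submodule $D_{S-T}^{\bq^{-1}}$ is zero.
\end{proof}

\section{Decoupling cohomology}\label{s:decouple}

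\rk{Weighted cochains}
For a cell $c$ of $Z$, the set $S(c):=\{s\in S\mid c\subseteq Z_s\}$ is
spherical. The cells $wc$ of $\cu$ in the orbit of $c$ correspond to the
cosets $wW_{S(c)}$. Orient them equivariantly, and give $wc$ the weight
$q_u$, where $u$ is the shortest element of $wW_{S(c)}$. The cellular
cochains which are square summable for these weights form a complex
$\ltwo C^*(\cu)$ under the ordinary coboundary $\delta$. By definition,
$\ltwo\ch^*(\cu)$ is its \emph{reduced cohomology}
$\Ker\delta/\ol{\Ima\delta}$.

Given a cochain $f$, put $f_c(w):=f(wc)$. The function $f_c$ is
$S(c)$-invariant, and $\|f_c\|_\bq^2$ is $W_{S(c)}(\bq)$ times the squared
norm of the restriction of $f$ to the orbit of $c$. So $f\mapsto(f_c)$ is an
identification
\begin{equation}\label{e:cochains}
\ltwo C^i(\cu)=\bigoplus_{\dim c=i}A_{S(c)}\ \subseteq\ C^i(Z)\otimes\ltwo,
\end{equation}
isometric up to a constant factor on each summand. This is how
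$\ltwo C^i(\cu)$ becomes a Hilbert $\cn$-module. Since each $wZ$ is a copy of
$Z$, the coboundary is the restriction of $\delta_Z\otimes1$.

\begin{lemma}[{Compare \cite[Lemma 5]{dl}}]\label{l:weakiso}
Let $\Theta\colon(F^*,d)\to(G^*,\delta)$ be a map of cochain complexes of
Hilbert $\cn$-modules which is a weak isomorphism in each degree. Then
$\Theta$ induces a weak isomorphism on reduced cohomology.
\end{lemma}

\begin{proof}
$\Theta$ restricts to injections $\Ker d^i\to\Ker\delta^i$ and
$\ol{\Ima d^i}\to\ol{\Ima\delta^i}$. The dimensions of the two sources add up
to $\dim_\bq F^i$, and those of the two targets add up to $\dim_\bq G^i$.
These totals are equal, so both injections are weak isomorphisms. Hence the
map on reduced cohomology has dense image, and its source and target have
equal dimension. By (D2) and (D1), it is injective.
\end{proof}

\begin{theorem}[{The Main Theorem of \cite{ddjo}}]\label{t:main}
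For $\bq\in\ol\car\cup\ol{\car^{-1}}$, there is an isometric isomorphism of
Hilbert $\cn$-modules
\[
\ltwo\ch^*(\cu)\cong\bigoplus_{T\subseteq S}H^*(Z,Z^T)\otimes D_T .
\]
If $\bq\in\ol\car$, only the terms with $T\in\cs$ can be nonzero. If
$\bq\in\ol{\car^{-1}}$, only those with $S-T\in\cs$ can be nonzero.
\end{theorem}

\begin{proof}
The real cochain complex $C^*(Z,Z^T)\subseteq C^*(Z)$ has one basis element
for each cell $c$ not contained in $Z^T$, that is, for each $c$ with
$T\subseteq S-S(c)$. For such a cell,
$D_T\subseteq A_{S-T}\subseteq A_{S(c)}$. So $C^*(Z,Z^T)\otimes D_T$ is a
subcomplex of \eqref{e:cochains}. Adding the inclusions gives a cochain map
\[
\Theta\colon\bigoplus_{T\subseteq S}C^*(Z,Z^T)\otimes D_T
\longrightarrow\ltwo C^*(\cu).
\]
In each degree, $\Theta$ is the direct sum, over the cells $c$, of the
summation maps $\bigoplus_{T\subseteq S-S(c)}D_T\to A_{S(c)}$. These are weak
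isomorphisms by Theorem~\ref{t:decomp}. Since $C^*(Z,Z^T)$ is finite
dimensional, the reduced cohomology of $C^*(Z,Z^T)\otimes D_T$ is
$H^*(Z,Z^T)\otimes D_T$. Now Lemma~\ref{l:weakiso} and (D3) give the
isomorphism. The last two assertions are part of Theorem~\ref{t:decomp}.
\end{proof}

Theorem~\ref{t:decomp} and \eqref{e:dimA} give
$\sum_{U\subseteq T}\dim_\bq D_U=1/W_{S-T}(\bq)$. M\"obius inversion then
yields the weighted Betti numbers.

\begin{corollary}
For $\bq\in\ol\car\cup\ol{\car^{-1}}$,
\[
\dim_\bq\ltwo\ch^i(\cu)=\sum_{U\subseteq T\subseteq S}
\frac{(-1)^{\Card(T-U)}}{W_{S-U}(\bq)}\,\dim_\bR H^i(Z,Z^T;\bR),
\]
where a term is $0$ if the series $W_{S-U}(\bq)$ diverges.
\end{corollary}

\end{document}
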